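\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\newtheorem{ese}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bw}{{\textstyle\bigwedge}}

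\begin{document}
\title[Focally irreducible varieties]{On focally irreducible varieties with degenerate Gauss mapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14N05, 53A20; Secondary 14M12, 14N20}
\keywords{Gauss map, focal scheme, dual variety, determinantal variety, second fundamental form}

\begin{abstract}
We classify the focally irreducible varieties with degenerate Gauss mapping, in all dimensions, under a condition on the corank of their characteristic matrices in low codimension. Besides cones, hypersurfaces, certain secant varieties and their duals, there is only one type: the varieties obtained by transversal linear sections and projections from a variety of matrices of bounded rank. Examples built from quadratic vector fields show that the condition cannot be removed.
\end{abstract}
\maketitle

\section*{Introduction}

A developable surface is a cone or the tangent surface of a curve. The search for a corresponding structure theorem in higher dimension was revived by Griffiths and Harris \cite{GH}, whose list of building blocks turned out to be incomplete (see \cite{AGL}). Full classifications are available in small cases: by Mezzetti and Tommasi \cite{MT1} in dimension $3$, and by Piontkowski \cite{P} for Gauss rank $2$.

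Both rest on the study of foci. Let $X\subset\PP^N$ have Gauss rank $r$. A general fibre $\Lambda$ of its Gauss map is a linear space, and it carries an $r\times r$ matrix of linear forms, the \emph{characteristic matrix}, whose determinant defines the \emph{focal hypersurface} (\cite[Theorem 0.2]{MT1}). One says that $X$ is \emph{dually nondegenerate} if its dual variety $X^*$ has the expected dimension $N-1-\dim\Lambda$. Then $X^*$ also has Gauss rank $r$, and it has a focal hypersurface of its own.

For dually nondegenerate varieties with $r\geq2$, Akivis and Goldberg \cite{AG} proved that $X$ is a hypersurface in its span if its focal hypersurface is reduced and irreducible, and that $X$ is a cone if the same holds for $X^*$. They asked whether multiple nonlinear focal hypersurfaces occur. In \cite{MT2}, Mezzetti and Tommasi found them on the secant varieties of Scorza varieties, that is, on varieties of matrices of bounded rank. They also characterized the Severi varieties in an extremal case with focal quadrics, and observed that a general structure theorem was still missing. Our aim is to prove that, under mild assumptions on the singularities of the foci, their examples generate all the new irreducible ones whose focal loci are not quadrics.

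Let $D\subset\PP(\VV)$ be the variety of symmetric, skew-symmetric or arbitrary matrices of a given size and of rank $\leq s$. Choose linear subspaces $K\subset L\subset\VV$ such that a general Gauss fibre $\Lambda$ of $D$ and the tangent space $\TT$ along it satisfy
\begin{equation}\label{eq:transv}
\hat\Lambda+L=\VV,\qquad \hat\TT\cap K=0 .
\end{equation}
The projections of the spaces $\Lambda\cap\PP(L)$ sweep a variety in $\PP(L/K)$. If they are its general Gauss fibres, and its Gauss rank is that of $D$, we say that this variety and the cones over it are \emph{of determinantal type}. The simplest form of our result involves only the two focal hypersurfaces.

\begin{thm}\label{thm:deg}
Let $X$ be a dually nondegenerate variety of Gauss rank $r$. Suppose that the reduced focal hypersurfaces $F$ of $X$ and $F'$ of $X^*$, on general fibres, are irreducible of degrees $d$ and $d'$. Then $dd'$ divides $r$.

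Suppose moreover that $r=dd'$ with $d,d'\geq3$, that $F$ is normal, and that the points of multiplicity $\geq3$ of $F'$ have codimension $\geq2$ in $F'$. Then $X$ is of determinantal type, and $D$ is the variety of symmetric matrices of order $d+d'$ and rank $\leq d$.
\end{thm}

Conversely, these hypotheses hold for general $K$ and $L$, as long as the fibres of $X$ and $X^*$ have dimension $\geq2$. The two theorems of \cite{AG} quoted above are the cases $(d,d')=(r,1)$ and $(1,r)$.

The characteristic matrices of $X$ and $X^*$ generate two commuting algebras of operators on the tangent space to the Gauss image. We call $X$ \emph{focally irreducible} if together they act irreducibly, or if they split this space into two inequivalent irreducible isotropic halves (Definition \ref{def:irr}). The characteristic matrix is then block diagonal, and its blocks are copies of one symmetric matrix $M$, or of one skew-symmetric matrix $M$, or of a matrix $M$ and of its transpose. We refer to the last case as the \emph{split} type. Let $c_j$ be the codimension in $\hat\Lambda$ of the cone where $M$ has corank $\geq j$. We introduce two conditions on $M$:
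\begin{center}
\begin{tabular}{|l|c|c|}
\hline
type & \emph{ordinary} & \emph{transversal}\\ \hline
symmetric & $c_2\geq3$ & $c_2=3,\ c_3=6$\\
skew & $c_4\geq5$ & $c_4=6$\\
split & $c_2\geq4,\ c_3\geq5$ & $c_2=4,\ c_3=9$\\ \hline
\end{tabular}
\end{center}
The last column gives the values for the generic matrix. A general matrix of linear forms in at least $3$, $5$, $5$ variables respectively is ordinary. If $M$ is ordinary we say that $X$ has \emph{ordinary foci}. Our main result is the following classification.

\begin{thm}\label{thm:class}
Let $X$ be a focally irreducible variety of Gauss rank $r\geq2$, such that $X$ and $X^*$ have ordinary foci. Then one of the following holds:
\begin{enumerate}
\item $X$ is a cone over a variety of dimension $r$;
\item $X$ is a hypersurface in its linear span;
\item $X$ or $X^*$ is a cone over the secant variety of a variety $\Phi$; the focal loci on the general Gauss fibres of this secant variety are smooth conics or quadric surfaces in $\Phi$, and two general points of $\Phi$ lie on one of them;
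\item $X$ is of determinantal type.
\end{enumerate}
\end{thm}

With the stronger condition on $M$, nothing has to be assumed about the dual variety. So the next theorem applies also to hypersurfaces and to dually degenerate varieties.

\begin{thm}\label{thm:one}
Let $X$ be a variety with degenerate Gauss mapping. Suppose that the characteristic matrix on a general fibre is, in suitable bases, the direct sum of
\begin{enumerate}
\item[(a)] at least $3$ copies of a symmetric matrix $M$, or
\item[(b)] at least $4$ copies of a skew-symmetric matrix $M$, or
\item[(c)] at least $3$ copies of a matrix $M$ and at least $3$ copies of its transpose.
\end{enumerate}
If $M$ has order $\geq3$, cannot be brought to block triangular form, and is transversal for its type, then $X$ is of determinantal type.
\end{thm}

None of the three theorems survives without its hypothesis on the singularities. We will construct a focally irreducible variety of dimension $16$ in $\PP^{19}$, with $(d,d',r)=(3,4,12)$, which belongs to none of the four classes. It has ordinary foci, with $c_3=5$ instead of $6$, and $F'$ is a plane quartic with one triple point. We do not classify the varieties $\Phi$ of case (3), and we do not describe how irreducible pieces can be assembled into an arbitrary variety with degenerate Gauss mapping.

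In Section \ref{sec:alg} we introduce the focal algebras and a family of $3$-forms $\Theta$, which is the obstruction to undoing a linear section or a projection. Section \ref{sec:class} deduces the three theorems from the results of the last two sections. In Section \ref{sec:det} we show that $X$ is of determinantal type when $\Theta=0$. In Section \ref{sec:ord} we prove the vanishing of $\Theta$, and we end with the examples.

\section*{Notation}
We work over $\CC$. Varieties are irreducible, and $X\subset\PP^N=\PP(V)$ is not a linear space. Its Gauss rank is the dimension of its Gauss image. We allow the Gauss fibres to be points, and the vertex of a cone to be empty.\\
$\hat\Lambda\subset V$ is the vector space corresponding to a linear space $\Lambda\subset\PP(V)$.\\
The empty set has infinite codimension.\\
Differential forms are holomorphic. The wedge product of forms with values in dual vector spaces includes the contraction.

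\section{Focal algebras}\label{sec:alg}

Let $B$ be a small ball around a general point $o$ of the Gauss image of $X$; we will shrink it freely. For $t\in B$, let $\Lambda_t$ be the Gauss fibre and $\TT_t$ the tangent space along it. Choose a decomposition
$$V=E\oplus H\oplus E'^*,\qquad E=\hat\Lambda_o,\quad E\oplus H=\hat\TT_o,$$
so that $\dim H=r$. There is a unique block matrix
$$g(t)=\begin{pmatrix}1&0&0\\P(t)&1&0\\R(t)&Q(t)&1\end{pmatrix}
\quad\text{with}\quad \hat\Lambda_t=g(t)E,\quad \hat\TT_t=g(t)(E\oplus H).$$
The blocks of $g^{-1}dg$ below the diagonal are $dP$, $dQ$ and $dR-Q\,dP$. Since $\TT_t$ is tangent along $\Lambda_t$, the last one vanishes. This is the matrix contact system familiar from Hodge theory (see \cite{CT}). For $e\in E$ and $\nu\in E'$ put $\alpha_e=dP\,e$ and $\beta_\nu=\nu\,dQ$. These are $1$-forms on $B$ with values in $H$ and $H^*$, and
\begin{equation}\label{eq:basic}
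d\alpha_e=0,\qquad d\beta_\nu=0,\qquad \beta_\nu\wedge\alpha_e=0 .
\end{equation}
Conversely, two linear families of forms satisfying \eqref{eq:basic} determine $P,Q,R$, vanishing at $o$, by integration.

At a point $t$, the map $\alpha_e:T_tB\to H$ is the characteristic map at $g(t)e$, and it is invertible for general $e$. The symmetric forms $\la\beta_\nu x,\alpha_ey\ra$ make up the second fundamental form at that point. The dual variety is swept by the covectors $\nu g(t)^{-1}$, whose differential is $-\beta_\nu g^{-1}$. So $X$ is dually nondegenerate exactly when the general $\beta_\nu$ is invertible, and then passing to $X^*$ exchanges $\alpha$ and $-\beta$.

\begin{rem}\label{rem:vertex}
If $\alpha_e$ vanishes identically on $B$, then $g(t)e=e$ for all $t$. So $X$ is a cone whose vertex contains all such $e$. Dually, if $\beta_\nu$ vanishes identically, then $\nu$ is a linear equation of $X$.
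\end{rem}

Let $X$ be dually nondegenerate. Fix a general $t$, write $T=T_tB$, and choose $e_0,\nu_0$ such that $\alpha_{e_0},\beta_{\nu_0}$ are invertible at $t$. The operators
$$A_e=\alpha_{e_0}^{-1}\alpha_e,\qquad A'_\nu=\beta_{\nu_0}^{-1}\beta_\nu$$
generate the \emph{focal algebras} $\cA,\cA'\subset\End T$, which do not depend on $e_0,\nu_0$. By \eqref{eq:basic}, the operators $A_e$, $A'_\nu$ and $A'_\nu A_e$ are all self-adjoint for the nondegenerate symmetric form $\gamma(x,y)=\la\beta_{\nu_0}x,\alpha_{e_0}y\ra$. Hence $\cA$ and $\cA'$ commute.

\begin{Def}\label{def:irr}
A dually nondegenerate variety is \emph{focally irreducible} if, for general $t$, either $T$ is a simple $\cA\otimes\cA'$-module, or it is the direct sum of two simple $\gamma$-isotropic submodules having no common simple factor over $\cA$ and none over $\cA'$.
\end{Def}

This is stronger than irreducibility in the sense of \cite{AG}, which only forbids orthogonal decompositions. We now give a normal form.

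A \emph{model} consists of an index set $I$ with an involution $i\mapsto\bar\imath$, a sign $\varepsilon$, and nonzero vector spaces $U_i$ of dimension $s$ and $W_i$ of dimension $m_i$, for $i\in I$. There are three types:
$$\text{symmetric: } I=\{1\},\ \varepsilon=1;\qquad \text{skew: } I=\{1\},\ \varepsilon=-1;$$
$$\text{split: } I=\{1,2\},\ \bar1=2,\ \varepsilon=1 .$$
Let $\EE$ be the space of bilinear forms $a$ on $U=\bigoplus U_i$ which satisfy $a(u,u')=\varepsilon a(u',u)$ and vanish on $U_i\times U_j$ for $j\neq\bar\imath$. Thus $\EE$ is the space of all symmetric, skew-symmetric or arbitrary $s\times s$ matrices. By the corank of $a$ we always mean that of this matrix. Define $\EE'$ in the same way from $W=\bigoplus W_i$, and put
$$T_0=\bigoplus U_i\otimes W_i,\qquad H_0=\bigoplus U_{\bar\imath}^*\otimes W_i .$$
We regard $a\in\EE$ as a map $T_0\to H_0$ and $b\in\EE'$ as a map $T_0\to H_0^*$, by
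$$a(u\otimes w)=a(\cdot,u)\otimes w,\qquad b(u\otimes w)=u\otimes b(w,\cdot).$$
Then $\la b(u\otimes w),a(u'\otimes w')\ra=a(u,u')b(w,w')$ defines a symmetric form on $T_0$.

We say that $X$ \emph{admits} the model if, for general $t$, there are isomorphisms
$$\omega:T_tB\to T_0,\qquad h:H\to H_0$$
which carry the $\alpha_e$ onto a subspace $E_t\subset\EE$ and the $\beta_\nu$ onto a subspace $E'_t\subset\EE'$. This condition on $(t,\omega,h)$ is algebraic, so we can and do choose $\omega$ and $h$ holomorphic on $B$.

Let $\Sigma\subset\EE$ be a linear subspace containing a nondegenerate form $a_0$. Write its elements as $a(u,u')=a_0(Au,u')=a_0(u,Au')$. We call $\Sigma$ \emph{irreducible} if the $U_i$ are simple and pairwise non-isomorphic modules over the algebra generated by these operators $A$. The codimensions $c_j(\Sigma)$, and the words ordinary and transversal, are defined as in the Introduction. The same terms apply to subspaces of $\EE'$.

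\begin{prop}\label{prop:model}
A focally irreducible variety admits a model in which the $m_i$ have a common value $m$, and $E_t$, $E'_t$ are irreducible. The model is split exactly when $T$ is not simple.
\end{prop}
\begin{proof}
Write $T=\bigoplus_{i\in I}T_i$ as in Definition \ref{def:irr}. A simple $\cA\otimes\cA'$-module is a tensor product of simple modules, so $T_i=U_i\otimes W_i$. Let the $A_e$ and $A'_\nu$ act on dual spaces by their transposes. Then $\gamma$ gives isomorphisms of modules $T_i\to T_{\bar\imath}^*$. By Schur's lemma these are tensor products of isomorphisms $U_i\to U_{\bar\imath}^*$ and $W_i\to W_{\bar\imath}^*$. So $\gamma=\gamma_U\otimes\gamma_W$ on $T$, where $A_e$ is self-adjoint for $\gamma_U$ and $A'_\nu$ for $\gamma_W$. If $I=\{1\}$, the symmetry of $\gamma$ makes the two factors both symmetric or both skew. In the split case we can take both symmetric. Identify $H$ with $H_0$ so that $\alpha_{e_0}=\gamma_U$. Then $\alpha_e=\gamma_U(\cdot,A_e\cdot)$ and $\beta_\nu=\gamma_W(A'_\nu\cdot,\cdot)$.
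\end{proof}

\begin{lem}\label{lem:schur}
Let $\Sigma\subset\EE$ be irreducible.\\
(i) If $C\in\End U$ and a sign $\eta$ satisfy $a(Cu,u')=\eta\,a(u,Cu')$ for all $a\in\Sigma$, then $C$ preserves each $U_i$ and is scalar on it.\\
(ii) If $\beta:T_0\to H_0^*$ is linear and $\la\beta x,ay\ra$ is symmetric for all $a\in\Sigma$, then $\beta\in\EE'$.
\end{lem}
\begin{proof}
In (i) we have $a_0(ACu,u')=\eta\,a_0(Au,Cu')=a_0(CAu,u')$, and Schur's lemma applies. In (ii), every $A\otimes1$ is self-adjoint for the symmetric form $\la\beta x,a_0y\ra$. So for fixed $w\in W_i$, $w'\in W_j$ the value of this form on $(u\otimes w,u'\otimes w')$ is $a_0(Cu,u')$, where $C:U_i\to U_{\bar\jmath}$ commutes with every $A$. Hence $C$ is a scalar $b(w,w')$ if $j=\bar\imath$, and zero otherwise. By symmetry $b\in\EE'$, and $\beta=b$.
\end{proof}

Suppose that $X$ admits a model. Through $\omega$ and $h$, the spaces $\EE$ and $\EE'$ define bundles of $1$-forms on $B$ with values in $H$ and $H^*$, which we denote by the same letters. Any sections $\alpha$ of $\EE$ and $\beta$ of $\EE'$ satisfy $\beta\wedge\alpha=0$. So we can define a $3$-form by
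$$\Theta(\alpha,\beta)=\beta\wedge d\alpha=d\beta\wedge\alpha .$$
The first expression is $\OO_B$-linear in $\beta$ and the second is $\OO_B$-linear in $\alpha$. Therefore $\Theta$ is at each point a bilinear map $\EE\times\EE'\to\bw^3T_0^*$, and \eqref{eq:basic} gives
\begin{equation}\label{eq:vanish}
\Theta(a,b)=0\qquad\text{if } a\in E_t\ \text{ or }\ b\in E'_t .
\end{equation}

\section{Focally irreducible varieties}\label{sec:class}

We will use two results proved later. Theorem \ref{thm:det} says that $X$ is of determinantal type if $\Theta=0$ and the model is not too small. Proposition \ref{prop:theta} gives three sufficient conditions for $\Theta=0$.

\begin{proof}[Proof of Theorem \ref{thm:class}]
Take the model of Proposition \ref{prop:model}. In the skew type $s$ is even, and $s\neq2$, because for $s=2$ all the operators $A$ are scalar. For the same reason $s\neq1$ in the split type. The same holds for $m$. If $s,m\geq3$, Proposition \ref{prop:theta}(a) and Theorem \ref{thm:det} give case (4). Cases (1) and (2) are dual to each other, so we may now assume $s\leq2$ and $s\leq m$. Then $m\geq2$, since $r\geq2$.

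First we remove the vertex. For a holomorphic map $e:B\to E$, the form $\alpha=\alpha_{e(t)}$ satisfies
\begin{equation}\label{eq:da}
d\alpha(x,y)=\alpha_{\partial_xe}(y)-\alpha_{\partial_ye}(x).
\end{equation}
Suppose $\alpha=0$. Take $x=u\otimes w$ and $y=u'\otimes w'$ with $w,w'$ independent. The two terms in \eqref{eq:da} lie in $U^*\otimes w'$ and $U^*\otimes w$, so both vanish. As $u'$ is arbitrary, $\partial_xe$ lies in the kernel of $E\to E_t$. Hence this kernel is independent of $t$. By Remark \ref{rem:vertex}, $X$ is a cone over a variety for which $E\cong E_t$. If $s=1$ this is case (1).

Let $s=2$, and assume $E\cong E_t$. We have $\dim E_t\geq3$, because a pencil generates a commutative algebra. In the split type, a hyperplane of $\EE$ consists in suitable bases of triangular or of symmetric matrices, so it is not irreducible. Hence $E_t=\EE$. The focal locus $\Phi_t\subset\Lambda_t$ is therefore a smooth quadric of dimension $\delta=|I|$, and $r=2\delta m$. Let $\mathcal P\to B$ be the family of these quadrics, and let $\Phi$ be the variety they sweep.

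Let $e(t)$ represent a section of $\mathcal P$, and put $\alpha=\alpha_{e(t)}$. The kernel of $\alpha$ has the form $\KK=\bigoplus u_i\otimes W_i$, of rank $\delta m$. The tangent hyperplane to $\Phi_t$ at $e(t)$ is defined by $c(a)=a(u_1,u_{\bar1})$. The map $\KK\to H/\im\alpha$ induced by $a\in\EE$ is $c(a)$ times a fixed isomorphism. For sections $x,y$ of $\KK$ we have $d\alpha(x,y)=-\alpha([x,y])$, so \eqref{eq:da} gives $c(\partial_xe)y=c(\partial_ye)x$. As $\delta m\geq2$, it follows that $c(\partial_xe)=0$ for $x\in\KK$.

The derivative of $g(t)e(t)$ along any $x$ is $g(\partial_xe+\alpha(x))$. For $x\in\KK$ we have just seen that it is tangent to $\Phi_t$. So $\mathcal P\to\Phi$ has rank $\delta+r-\delta m$, that is, $\dim\Phi=\delta(m+1)$. Thus the source and the target of
$$\mathcal P\times_B\mathcal P\longrightarrow\Phi\times\Phi$$
have the same dimension. The kernels $\KK$ at two general points of $\Phi_t$ meet in zero, so this map is generically immersive, hence dominant. Two general points of $\Phi$ therefore lie on a focal quadric. The secant lines of $\Phi_t$ fill $\Lambda_t$, and we are in case (3).
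\end{proof}

Note that the hypothesis of ordinary foci has been used only when $s,m\geq3$.

\begin{proof}[Proof of Theorem \ref{thm:deg}]
Let $U\otimes W$ be a composition factor of the $\cA\otimes\cA'$-module $T$. The determinant of $A_e$ on $U$ is a form of degree $\dim U$ in $e$ which divides $\det A_e$. So it is a power of the equation of $F$, and $d$ divides $\dim U$. Likewise $d'$ divides $\dim W$. Hence $dd'$ divides $r$.

If $r=dd'$, then $T$ is simple, $s=d$ and $m=d'$. The determinants on $E_t$ and $E'_t$ are the reduced equations of $F$ and $F'$. In particular they are not squares, and the model is symmetric. Being irreducible of degree $\geq3$, they involve at least three variables. A matrix of corank $j$ is a point of multiplicity $\geq j$ of the determinant. So $c_2(E_t)\geq3$, $c_2(E'_t)\geq2$ and $c_3(E'_t)\geq3$. We conclude by Proposition \ref{prop:theta}(b) and Theorem \ref{thm:det}.
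\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The hypothesis gives a model, and isomorphisms $\omega,h$ carrying the $\alpha_e$ onto a transversal subspace $E_t\subset\EE$ for which the $U_i$ are simple. Suppose that, in the split type, there is an isomorphism of modules $C:U_1\to U_2$. Then every $A$ is self-adjoint for the form $a_0(u,Cu')$ on $U_1$, which is symmetric or skew by Schur's lemma. So the forms $a(u,Cu')$, $a\in E_t$, are all symmetric or all skew. This gives $c_2\leq3$, against the hypothesis. Hence $E_t$ is irreducible. By Lemma \ref{lem:schur}(ii) the $\beta_\nu$ lie in $\EE'$, so $X$ admits the model. We conclude by Proposition \ref{prop:theta}(c) and Theorem \ref{thm:det}.
\end{proof}

\section{Varieties of determinantal type}\label{sec:det}

In this section we fix a model with $s,m_i\geq3$, and with $s,m_1\geq4$ in the skew type. Put $V_i=U_i^*\oplus W_i$, and let $\VV$ be $S^2V_1$, $\bw^2V_1$ or $V_1\otimes V_2$ according to the type. Let $D\subset\PP(\VV)$ be the variety of tensors of rank $\leq s$.

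\begin{thm}\label{thm:det}
If $X$ admits this model and $\Theta=0$, then $X$ is of determinantal type, and it is obtained from $D$.
\end{thm}

We grade $\VV$, and hence $\mathfrak{gl}(\VV)$, by the degree in $W$. Let $G$ be the image of $\prod GL(V_i)$ in $GL(\VV)$, and let $\fg$ be its Lie algebra. Then $\fg_1=\bigoplus\Hom(U_i^*,W_i)=T_0$ is abelian. We can identify
$$\VV_0=\EE,\qquad\VV_1=H_0,\qquad\VV_2=\EE'^*$$
in such a way that $x\in T_0$ sends $a\in\VV_0$ to $ax$, and $v\in\VV_1$ to the functional $b\mapsto\la bx,v\ra$. The Gauss fibres of $D$ and the tangent spaces along them are the $G$-translates of $\VV_0\subset\VV_0\oplus\VV_1$. Let $\fm$ be a $G$-invariant complement of $\fg$ in $\mathfrak{gl}(\VV)$.

\begin{lem}\label{lem:kostant}
(i) In the Lie algebra cochain complex $\bw^\bullet T_0^*\otimes\VV$, the following sequences are exact:
$$0\to T_0^*\otimes\VV_0\to\bw^2T_0^*\otimes\VV_1\to\bw^3T_0^*\otimes\VV_2,\qquad
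0\to\bw^2T_0^*\otimes\VV_0\to\bw^3T_0^*\otimes\VV_1 .$$
(ii) For $j\leq0$, every cocycle $T_0\to\fm_j$ has the form $x\mapsto[x,\xi]$ with $\xi\in\fm_{j-1}$.
\end{lem}
\begin{proof}
Consider one factor $GL(V_i)$, and put $m=m_i$, $n=m+s$. Take its irreducible representation of highest weight $\lambda_1\geq\dots\geq\lambda_n$. By Kostant's theorem \cite[Theorem 5.14]{Ko}, the cohomology of $\Hom(U_i^*,W_i)$ with these coefficients is represented by cocycles whose values have the following degrees:
\begin{align*}
H^0:&\quad\lambda_1+\dots+\lambda_m;\\
H^1:&\quad\lambda_1+\dots+\lambda_{m-1}+\lambda_{m+1};\\
H^2:&\quad\lambda_1+\dots+\lambda_{m-1}+\lambda_{m+2}\quad\text{or}\quad\lambda_1+\dots+\lambda_{m-2}+\lambda_m+\lambda_{m+1}.
\end{align*}
In the split type we combine this with the K\"unneth formula. For $\VV$ the weight is $(2,0,\dots)$, or $(1,1,0,\dots)$, or $(1,0,\dots)$ on each factor. So $H^1$ and $H^2$ have values in $\VV_2$, which proves (i).

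The weights of the summands of $\fm$ have sum zero on each factor. No summand is trivial, because $\VV$ is irreducible and $\fg$ contains the scalars. A dominant weight with sum zero is a nonnegative combination of the weights $(1^k,0^{n-k})-\frac kn(1^n)$, $0<k<n$. For such a weight the degree listed for $H^0$ is $\min(k,m)-km/n>0$. The degree listed for $H^1$ is the same if $k\neq m$, and it is $(ms-m-s)/n>0$ if $k=m$. So $H^1(T_0,\fm)$ has values in positive degrees, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
We first enlarge the families $\alpha_e$ and $\beta_\nu$ until they fill $\EE$ and $\EE'$. Define
$$\partial:\Omega_B^p\otimes\EE\to\Omega_B^{p+1}\otimes H,\qquad\partial(\eta\otimes\alpha)=\eta\wedge\alpha .$$
Up to sign, this is the differential of the complex in Lemma \ref{lem:kostant}(i). Let $\alpha$ be a section of $\EE$. Since $\Theta=0$, we have $\beta\wedge d\alpha=0$ for every section $\beta$ of $\EE'$. This means that $d\alpha$ is a cocycle at each point. So $d\alpha=\partial(\nabla\alpha)$ for a unique section $\nabla\alpha$ of $\Omega_B^1\otimes\EE$.

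By uniqueness $\nabla$ is a connection, and its extension to $\Omega_B^p\otimes\EE$ satisfies $d\partial=\partial\nabla$. Hence $\partial\nabla^2\alpha=d^2\alpha=0$, and $\nabla$ is flat by the second exact sequence. Therefore the closed sections of $\EE$ form a vector space $\tilde E$ which maps isomorphically onto each fibre. Exchanging $U$ and $W$, we get a space $\tilde E'$ of closed sections of $\EE'$ with the same property. The forms in $\tilde E$ and $\tilde E'$ satisfy \eqref{eq:basic}, so they determine a block matrix $\tilde g(t)$ on
$$\tilde V=\tilde E\oplus H\oplus\tilde E'^* .$$

Next we show that the spaces $\tilde g(t)\tilde E$ sweep $D$. This step follows the cohomological method for rigidity of Se-ashi and of Hwang and Yamaguchi (see \cite{HY}, \cite{DMM}). Evaluation at $t$, together with $\omega$ and $h$, gives a graded isomorphism $f(t):\VV\to\tilde V$. Put $\varphi=\tilde gf$ and $\theta=\varphi^{-1}d\varphi$. Then $\theta$ has no component of degree $>1$, and its component of degree $1$ is $\omega$, with values in $\fg_1$.

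Suppose that $j\leq0$ and that the components of $\theta$ of degree $>j$ lie in $\fg$. Let $\psi$ be the component of $\theta$ in $\fm_j$. The component in $\fm_{j+1}$ of the equation $d\theta+\theta\wedge\theta=0$ is $[\omega,\psi]=0$. By Lemma \ref{lem:kostant}(ii), $\psi=[\omega,\xi]$ for a holomorphic map $\xi:B\to\fm_{j-1}$. Replacing $\varphi$ by $\varphi\exp(-\xi)$ removes $\psi$. It changes neither the components of degree $>j$ nor the spaces
$$\varphi(t)\VV_0=\tilde g(t)\tilde E,\qquad\varphi(t)(\VV_0\oplus\VV_1)=\tilde g(t)(\tilde E\oplus H).$$
After doing this for $j=0,-1,-2$, the form $\theta$ has values in $\fg$. If we identify $\tilde V$ with $\VV$ by $\varphi(o)$, then $\varphi(t)\in G$. So the spaces above are Gauss fibres of $D$ and their tangent spaces. Since $\omega$ is a coframe, they fill an open set of the Gauss image of $D$.

Finally, there are natural maps $E\to\tilde E$ and $E'\to\tilde E'$. By Remark \ref{rem:vertex} we may assume that they are injective, after removing a vertex and passing to a linear subspace containing $X$. Let $L=E\oplus H\oplus\tilde E'^*$, and let $K\subset\tilde E'^*$ be the annihilator of $E'$. Then $\tilde g(t)$ preserves $K$ and $L$, and it induces $g(t)$ on $L/K=V$. Hence \eqref{eq:transv} holds for all $t\in B$, and $\hat\Lambda_t$ is the image of $\tilde g(t)\tilde E\cap L$.
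\end{proof}

\section{Varieties with ordinary foci}\label{sec:ord}

It remains to prove that the obstruction vanishes.

\begin{prop}\label{prop:theta}
Suppose that $X$ admits a model with $s,m_i\geq3$. Then $\Theta=0$ if one of the following holds for general $t$:\\
(a) $E_t$ and $E'_t$ are irreducible and ordinary;\\
(b) the model is symmetric, $E_t$ is irreducible and ordinary, and $c_j(E'_t)\geq j$ for $j=1,2,3$;\\
(c) $E_t$ is irreducible and transversal.
\end{prop}

The proof rests on two statements about spaces of bilinear forms. Let $s\geq3$, and let $\Sigma\subset\EE$ be irreducible. Consider functions of $a\in\EE$ and $(x,y,z)\in U_i\times U_j\times U_l$ of the form
\begin{equation}\label{eq:q}
q(a;x,y,z)=a(x,\mu_1(y,z))+a(y,\mu_2(x,z))+a(z,\mu_3(x,y)),
\end{equation}
where $\mu_1,\mu_2,\mu_3$ are bilinear with values in $U_{\bar\imath},U_{\bar\jmath},U_{\bar l}$. We call $q$ a \emph{syzygy} of $\Sigma$, of type $(i,j,l)$, if it vanishes for all $a\in\Sigma$.

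We will test syzygies on the kernels of the degenerate forms. Let $\Pi\subset\PP(\Sigma)$ be a general linear space of dimension $n$. In the symmetric, skew and split types we take respectively $n=2,4,4$ when using that $\Sigma$ is ordinary, and $n=5,5,8$ when using that it is transversal. Such a space exists, because the cones defining the $c_j$ contain the origin. Let $Z\subset\Pi\times\PP(U_i)$ be the scheme defined by $a(\cdot,x)=0$.

\begin{lem}\label{lem:Z}
The scheme $Z$ is a local complete intersection, and\\
(i) $U_i^*\to H^0(\OO_Z(0,1))$ is surjective;\\
(ii) $S^2U_i^*\to H^0(\OO_Z(0,2))$ is injective;\\
(iii) $H^p(\OO_Z(-k,3))=0$ for $k>0$ and $p<n-3$.
\end{lem}
\begin{proof}
$Z$ is the zero scheme of a section of $\OO(1)\boxtimes\cF$, where $\cF=\Omega^1(2)$ in the skew type and $\cF=\OO(1)^{s}$ otherwise. By the bounds on the $c_j$ it has the expected dimension, which is $n$ in the skew type and $n-1$ otherwise. So $\OO_Z$ is resolved by the Koszul complex with terms $\OO(-j)\boxtimes\bw^j\cF^*$.

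Let $v\in\{1,2,3\}$ and suppose $H^p((\bw^j\cF^*)(v))\neq0$. Then $j-p\leq v$, except that in the skew type with $v=2$ we only have $j-p\leq3$. This is clear for $\cF=\OO(1)^s$. In the skew type it follows from Bott's formula \cite{Bo}, since $(\bw^j\cF^*)(v)=\Omega^{s-1-j}(s+v-2j)$ and $s$ is even.

A negative line bundle on $\Pi$ has cohomology only in degree $n$. So a term of the twisted Koszul complex which is negative on $\Pi$ contributes to the hypercohomology only in degrees $n+p-j\geq n-v$, or $\geq n-3$ in the exceptional case. This applies to all terms in (iii), and to all terms with $j>0$ in (i) and (ii). The three claims follow.
\end{proof}

\begin{lem}\label{lem:skew}
If $\Sigma$ is irreducible and ordinary, every syzygy of type $(i,i,l)$ satisfies $q(a;x,x,z)=0$ for all $a\in\EE$.
\end{lem}
\begin{proof}
Write $q(a;x,x,z)=a(x,\mu(x,z))+a(z,\tau(x))$, where $\tau:U_i\to U_{\bar l}$ is quadratic. Since $q$ is a syzygy, $a(\cdot,\tau(x))=0$ on $Z$.

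Let $Z^\circ\subset Z$ be the open set where $a$ has corank $1$, or corank $2$ in the skew type. It is all of $Z$ except in the split type, where its complement has codimension $\geq2$. As $Z$ is Cohen--Macaulay, line bundles have the same sections on $Z$ and on $Z^\circ$. Near a point of $Z^\circ$ the matrix $a$ is equivalent to the sum of an invertible block and a block $(f)$, respectively $\left(\begin{smallmatrix}0&f\\-f&0\end{smallmatrix}\right)$, and the equation $a(\cdot,x)=0$ forces $f=0$. So the kernels of $a$ are subbundles on the scheme $Z^\circ$. They are as follows.

In the symmetric and split types, the kernel in $U_i$ is $\OO(0,-1)$, spanned by $x$. In the split type the adjugate matrix spans the tensor product of the two kernels, so the kernel in $U_{\bar\imath}$ is $\OO(1-s,1)$. In the skew type the kernel has rank $2$ and contains $x$, and the power $a^{s/2-1}$ identifies its determinant with $\OO(1-s/2,0)$.

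If $\bar l\neq i$, then $\tau$ is a section of $\OO_Z(1-s,3)$. In the skew type, $\tau\wedge x$ is a section of $\OO_Z(1-s/2,3)$. Both vanish by Lemma \ref{lem:Z}(iii). So in all cases $\tau=\ell x$ on $Z$ for a section $\ell$ of $\OO_Z(0,1)$, with $\ell=0$ if $\bar l\neq i$. By Lemma \ref{lem:Z}(i) and (ii), $\ell$ is a linear form and $\tau(x)=\ell(x)x$ identically. Hence
$$q(a;x,x,z)=a(x,C_zx),\qquad C_zx=\mu(x,z)+\varepsilon\ell(x)z .$$
In the split type, extend $C_z:U_i\to U_{\bar\imath}$ by zero to $U$. Polarizing $a(x,C_zx)=0$ for $a\in\Sigma$, we see that Lemma \ref{lem:schur}(i) applies. So $C_z$ is scalar in the skew type, and zero in the other two. In each case $a(x,C_zx)=0$ for all $a\in\EE$.
\end{proof}

The next lemma is needed only for Theorem \ref{thm:one}.

\begin{lem}\label{lem:zero}
If $\Sigma$ is irreducible and transversal, every syzygy vanishes for all $a\in\EE$.
\end{lem}
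\begin{proof}
On $\Pi$ the corank is at most $2$. Let $Y\subset\Pi$ be the scheme defined by the minors of order $s-1$, or by the Pfaffian in the skew type. The kernels of $a$ form subbundles $\KK_i\subset U_i\otimes\OO_Y$ of rank $2$. We will prove:
\begin{enumerate}
\item[(A)] $U_i^*\to H^0(\KK_i^*)$ is surjective;
\item[(B)] $\bw^2U_i^*\to H^0(\bw^2\KK_i^*)$ is injective;
\item[(C)] in the split type, $\Hom(\bw^2\KK_i,\KK_{\bar\imath})=0$.
\end{enumerate}

Let us first deduce the lemma. Two of the three indices coincide, so we may assume that $q$ has type $(i,i,l)$. By Lemma \ref{lem:skew}, $q$ is skew in any two arguments with the same index. After antisymmetrizing, we may assume that $\mu_2=-\mu_1$ and that $\mu=\mu_3$ is skew. If $l=i$ we may also assume that $q$ is the cyclic sum of $a(z,\mu(x,y))$. Since $q$ is a syzygy, $\mu$ maps $\bw^2\KK_i$ to $\KK_{\bar l}$.

If $\bar l\neq i$, then $l=i$, and (C) and (B) give $\mu=0$, so $q=0$. If $\bar l=i$, we have $\Hom(\bw^2\KK_i,\KK_i)=H^0(\KK_i^*)$. So (A) and (B) give $\mu(x,y)=\ell(x)y-\ell(y)x$ for some $\ell\in U_i^*$. In the symmetric type the cyclic sum is then zero. In the skew type it is $-2\,\ell\wedge a$; it vanishes for a nondegenerate $a$, and $s\geq4$, so $\ell=0$. In the split type we can rewrite $q$ as $a(x,C_zy)-a(y,C_zx)$ with $C_z:U_i\to U_{\bar\imath}$, and $C_z=0$ by Lemma \ref{lem:schur}(i).

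\emph{Symmetric and skew types.} We drop the index. In the skew type $Z=\PP(\KK)$, and (A) is Lemma \ref{lem:Z}(i). In the symmetric type, the adjugate of $a$ is $f\,x\otimes x$ on $Z$, for a section $f$ of $\OO_Z(s-1,-2)$. The zero scheme of $f$ is $Z\times_\Pi Y=\PP(\KK)$. It has dimension $3$ and $Z$ is Cohen--Macaulay of dimension $4$, so there is an exact sequence
$$0\to\OO_Z(1-s,3)\to\OO_Z(0,1)\to\OO_{\PP(\KK)}(0,1)\to0 .$$
Now (A) follows from Lemma \ref{lem:Z}(i) and (iii), since $n=5$.

For (B), let $\sigma\in\bw^2U^*\cong\bw^{s-2}U$ vanish on $\bw^2\KK$. Put $p(a)=(\bw^{s-2}a)(\sigma,\sigma)$ in the symmetric type, and $p(a)=\sigma\wedge a^{s/2-1}$ in the skew type. A local basis adapted to $\KK$ shows that $p$ vanishes on the scheme $Y$. The generic ideals of symmetric minors and of Pfaffians are perfect (\cite{Ku}, \cite{KL}). As $Y$ has the expected codimension, its saturated ideal is generated in degree $\deg p+1$. So $p$ lies in the ideal $J\subset\CC[\EE]$ of $\hat\Pi$.

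On the other hand, $p$ is a linear combination of the minors, or Pfaffians, of order $s-2$. These generate a perfect ideal $J'$ of codimension $6$, whose zero set meets the $6$-dimensional space $\hat\Pi$ only at the origin. So the linear generators of $J$ form a regular sequence modulo $J'$, and $J\cap J'=JJ'$. This ideal is zero in degree $\deg p$. Hence $p=0$ on $\EE$. Every plane in $U$ is the kernel of some $a\in\EE$, so $\sigma=0$.

\emph{Split type.} Let $\cS$ and $\cQ$ be the universal subbundle and quotient bundle on the Grassmannian $G(2,U_i)$, and put $\Delta=\det\cS^*$. Then $Y$ is isomorphic to the zero scheme of a regular section of $\OO(1)\boxtimes(\cS^*)^{s}$ on $\Pi\times G(2,U_i)$, and $\KK_i=\cS|_Y$. The $j$-th Koszul term is a sum of bundles $\OO(-j)\boxtimes S_\lambda\cS$, where $S_\lambda$ is a Schur functor with $s\geq\lambda_1\geq\lambda_2\geq0$ and $\lambda_1+\lambda_2=j$. By Bott's theorem \cite{Bo}, $H^p(S_\kappa\cS)$ can be nonzero only if
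$$p=0,\ \kappa_1\leq0;\qquad\text{or } p=s-2,\ \kappa_1\geq s-1,\ \kappa_2\leq1;\qquad\text{or } p=2s-4,\ \kappa_2\geq s .$$
For $\kappa_1\leq s-2$, the group $H^p(\cQ\otimes S_\kappa\cS)$ can be nonzero only if
$$p=0,\ \kappa_1\leq0;\qquad\text{or } p=s-3,\ \kappa_1=s-2,\ \kappa_2\leq1 .$$
So if we twist $S_\lambda\cS$ by any of $\cS^*$, $\Delta$, $\Delta^2$, $\cQ\otimes\Delta^2$, a nonzero $H^p$ has $j-p\leq6$. Since $n=8$, the terms which are negative on $\Pi$ contribute only in degrees $\geq2$. This gives (A) and (B), and also
$$H^0(Y,\Delta^2(2-s))=0,\qquad H^1(Y,\cQ\otimes\Delta^2(1-s))=0,$$
where the twists in parentheses come from $\Pi$. On $Y$ we have the exact sequence
$$0\to\cQ(-1)\to U_{\bar\imath}^*\otimes\OO_Y\to\KK_{\bar\imath}^*\to0 .$$
It shows that $\det\KK_{\bar\imath}=\Delta(2-s)$, so $\Delta\otimes\KK_{\bar\imath}=\KK_{\bar\imath}^*\otimes\Delta^2(2-s)$. Twisting the sequence by $\Delta^2(2-s)$ gives (C).
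\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:theta}]
For a constant $a\in\EE$, the section $\alpha=h^{-1}(a\omega)$ satisfies $h\,d\alpha=a\,d\omega+\Gamma\wedge a\omega$, where $\Gamma=h\,d(h^{-1})$. Hence
$$\Theta(a,b)(x,y,z)=\sum_{\text{cyclic}}\big\la bx,\ a\,d\omega(y,z)+\Gamma_y(az)-\Gamma_z(ay)\big\ra .$$
Let $\vartheta$ be the value of $\Theta(a,b)$ on three decomposable vectors $u_k\otimes w_k$, each in a summand of $T_0$. If $b$ and the $w_k$ are fixed, the formula shows that $\vartheta$ is a function of $(a;u_1,u_2,u_3)$ of the form \eqref{eq:q}. By \eqref{eq:vanish} it is a syzygy of $E_t$. Using the other expression for $\Theta$, we see in the same way that $\vartheta$ is a syzygy of $E'_t$ as a function of $(b;w_1,w_2,w_3)$.

(a) We may assume that the first two vectors lie in the same summand of $T_0$. By Lemma \ref{lem:skew}, $\vartheta$ changes sign when we exchange $u_1$ and $u_2$, and also when we exchange $w_1$ and $w_2$. So it is unchanged when we do both. But $\Theta(a,b)$ is an alternating form. Hence $\vartheta=0$.

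(b) By Lemma \ref{lem:skew}, $\vartheta$ is alternating in the $u_k$, so it is symmetric in the $w_k$. For $w_1=w_2=w_3=w$ it has the form $b(w,\tau(w))$ with $\tau:W\to W$ quadratic, and it suffices to show that $\tau=0$. Take general $b_1,b_2,b_3\in E'_t$. Then $\tau$ is in the kernel of the $3\times m_1$ matrix of linear forms with rows $b_k(w,\cdot)$. This matrix drops rank on the union of the kernels of the nonzero forms in $\la b_1,b_2,b_3\ra$. By hypothesis this union has dimension $\leq2$, so it has the generic codimension $m_1-2$ in $W$. The Buchsbaum--Rim complex is therefore exact (\cite[Theorem A2.10]{E}). So the kernel is generated by vectors whose entries are cubic forms, and $\tau=0$.

(c) This follows from Lemma \ref{lem:zero}.
\end{proof}

We finish by showing that $\Theta$ need not vanish when these conditions are relaxed.

\begin{ese}
Let $W=\CC^m$, and let $\mu:W\times W\to W$ be a nonzero symmetric bilinear map. Let $E'\subset S^2W^*$ be a space of first integrals of the quadratic vector field $\mu(w,w)$, which means that
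\begin{equation}\label{eq:int}
b(w,\mu(w,w))=0\qquad\text{for all } b\in E',\ w\in W .
\end{equation}
Assume that $E'$ contains a nondegenerate form. Take the symmetric model with $U=\CC^3$, so that $T_0=H_0=W^3$, and let $E\subset\EE$ be the hyperplane of the matrices $(a_{ij})_{0\leq i,j\leq2}$ with $a_{00}=0$. On $B=W^3$, with coordinates $(x_0,x_1,x_2)$, put $H=W^3$ and
$$\omega=\big(dx_0+\mu(x_1,dx_2),\ dx_1,\ dx_2\big),$$
$$h(v_0,v_1,v_2)=\big(v_0,\ v_1-\mu(x_2,v_0),\ v_2+\mu(x_1,v_0)\big).$$
Define $\alpha_a=h^{-1}(a\omega)$ and $\beta_b=(b\omega)\circ h$. Then $\beta_b\wedge\alpha_a=0$.

Let $\zeta=d\omega_0=\mu(dx_1\wedge dx_2)$. For $a\in E$, the first component of $a\omega$ is $\eta=a_{01}dx_1+a_{02}dx_2$, and
$$d\alpha_a=\big(0,\ a_{01}\zeta+\mu(dx_2\wedge\eta),\ a_{02}\zeta-\mu(dx_1\wedge\eta)\big)=0$$
by the symmetry of $\mu$. For a constant $v\in H$, the form $d\la\beta_b,v\ra$ involves only products of $dx_1$ with $dx_2$. Its value on $(0,w,0)$ and $(0,0,w')$ is
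$$b(v_0,\mu(w,w'))+b(w,\mu(w',v_0))+b(w',\mu(v_0,w)),$$
which is zero for $b\in E'$ by \eqref{eq:int}. So \eqref{eq:basic} holds. All the forms are polynomial, and the general $\alpha_a$ and $\beta_b$ are invertible. Hence the spaces $g(t)E$ are the Gauss fibres of a dually nondegenerate algebraic variety $X$ of dimension $3m+4$ and Gauss rank $3m$.

Now let $a$ have $a_{00}=1$ as its only nonzero entry. At the origin,
$$d\alpha_a=\big(\mu(dx_1\wedge dx_2),\ \mu(dx_2\wedge dx_0),\ \mu(dx_0\wedge dx_1)\big).$$
So for any $b\in S^2W^*$ the value of $\Theta(a,b)$ on $(w,0,0),(0,w,0),(0,0,w)$ is $3b(w,\mu(w,w))$. Thus $\Theta\neq0$.

To be explicit, let $m\geq4$, choose distinct numbers $\lambda_1,\dots,\lambda_m$, and take
$$E'=\Big\la\sum w_k^2,\ \sum\lambda_kw_k^2,\ \big(\sum w_k\big)^2\Big\ra .$$
Let the first four coordinates of $\mu(w,w)$ be the signed maximal minors of the matrix with columns $(1,w_k,\lambda_kw_k)$, $k\leq4$, and let the others be zero. Then \eqref{eq:int} holds, and $X$ has codimension $3$ in $\PP^{3m+7}$. The reduced focal hypersurfaces are
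\begin{align*}
F&:\quad a_{11}a_{02}^2-2a_{12}a_{01}a_{02}+a_{22}a_{01}^2=0,\\
F'&:\quad\prod_k(y_0+\lambda_ky_1)+y_2\sum_j\prod_{k\neq j}(y_0+\lambda_ky_1)=0 .
\end{align*}
They are irreducible of degrees $3$ and $m$. By the proof of Theorem \ref{thm:deg}, $X$ is focally irreducible. The maps $a\mapsto\alpha_a$ and $b\mapsto\beta_b$ are injective, so $X$ has no vertex and spans $\PP^{3m+7}$. Since neither $F$ nor $F'$ is a quadric, $X$ is not in cases (1)--(3) of Theorem \ref{thm:class}.

Suppose that $X$ is obtained from some variety $D$ of matrices of rank $\leq k$. By \eqref{eq:transv} we can choose the decomposition $\VV=\tilde E\oplus H\oplus\tilde E'^*$ for $D$ so that $K\subset\tilde E'^*$ and $H\oplus\tilde E'^*\subset L$. The forms of $X$ are then among those of $D$. By Lemma \ref{lem:schur}(ii), with $U$ and $W$ exchanged, the closed forms $\alpha_e$, $e\in\tilde E$, are sections of $\EE$. At each point they span a space of dimension $\binom{k+1}2$, $\binom k2$ or $k^2$, which contains the $5$-dimensional space $E$. None of these numbers is $5$, so they span $\EE$. This gives $\Theta=0$, a contradiction. Hence $X$ is not of determinantal type.

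For $m=4$ this is the variety announced in the Introduction. It has $c_2(E)=3$, $c_3(E)=5$ and $c_2(E')=c_3(E')=2$. So the conditions on $c_3$ in Proposition \ref{prop:theta}(b) and in Theorem \ref{thm:one}(a) cannot be lowered even by one.
\end{ese}

The construction gives a focally irreducible variety outside the four classes for every nonzero quadratic vector field with an irreducible space of quadratic first integrals. A classification with no hypothesis on the foci would have to account for all these vector fields.

\end{document}
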